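\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathrm e}

\begin{document}

\title[Paley's inequality without factorization]{Paley's inequality for nonabelian groups without factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two Paley inequalities of Chuah, Han, Liu and Mei for operator valued Fourier series on discrete groups. The semigroup version is reduced to Bessel's inequality and the triangle inequality. The version for ordered groups is obtained, with the same constant, by iterating a M\"obius map of the operator unit ball. No factorization theorem is used.
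\end{abstract}

\maketitle

\section*{Introduction}

Let $(j_k)$ be nonnegative integers with $j_{k+1}>2j_k$. Paley's inequality \cite{Pa33} states that
$$\Big(\sum_k|\hat f(j_k)|^2\Big)^{\frac12}\le C\|f\|_{L^1(\mathbb T)}$$
whenever $\hat f$ vanishes on the negative integers. Rudin \cite[Section 8.6]{Ru62} extended it to ordered abelian groups, and Lust-Piquard and Pisier \cite{LP91} to functions with values in the trace class. Chuah, Han, Liu and Mei \cite{CHLM21} found two versions for a nonabelian discrete group $G$. This article gives simpler proofs of both.

The first version concerns semigroups and goes back to Mei's note \cite{M17}. Let $\la$ be the left regular representation of $G$ and $\tau$ the canonical trace. Let $\psi$ be a conditionally negative length on $G$, so that $\psi$ is symmetric and vanishes only at the identity $e$. Put $T_t\la_g=\ee^{-t\psi(g)}\la_g$. For a Fourier series $x=\sum_g\hat x(g)\otimes\la_g$ with coefficients in $B(H)$, set
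\begin{align*}
\|x\|_{BMO_c(\psi)}&=\sup_{t>0}\big\|T_t|x-T_tx|^2\big\|^{\frac12},\\
\|x\|_{H^1_c(\psi)}&=(\tr\otimes\tau)\Big(\int_0^\infty|\partial_sT_sx|^2s\,ds\Big)^{\frac12}.
\end{align*}
A sequence $(h_k)_{k\ge1}$ in $G\setminus\{e\}$ is $\psi$-lacunary if, for some $\delta>0$,
\begin{align}
\psi(h_{k+1})&\ge(1+\delta)\psi(h_k),\label{psi1}\\
\psi(h_k^{-1}h_j)&\ge\delta\max\{\psi(h_k),\psi(h_j)\}\qquad(k\ne j).\label{psi2}
\end{align}
We may and do take $\delta\le1$. The identity has to be left out because both seminorms vanish on constants.

\begin{theorem}[{\cite[Theorem 0.1]{CHLM21}}]\label{theorem1}
Let $(h_k)$ be $\psi$-lacunary and $c_k\in B(H)$. Then
\begin{equation}\label{BMO}
\Big\|\sum_k|c_k|^2\Big\|\le\Big\|\sum_kc_k\otimes\la_{h_k}\Big\|_{BMO_c(\psi)}^2\le\Big(1+\frac{16}{\delta^{4}}\Big)\Big\|\sum_k|c_k|^2\Big\|,
\end{equation}
and
\begin{equation}\label{H1}
\begin{split}
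\frac{\sqrt\delta}{6}\tr\Big(\sum_k|c_k|^2\Big)^{\frac12}&\le\inf\big\{\|x\|_{H^1_c(\psi)};\ \hat x(h_k)=c_k\ \forall k\big\}\\
&\le\frac12\tr\Big(\sum_k|c_k|^2\Big)^{\frac12}.
\end{split}
\end{equation}
\end{theorem}

The proof in \cite{CHLM21,M17} uses two Schur tests, a reproducing formula and duality. We get \eqref{H1} directly, by reading the coefficient $\hat x(h_k)$ off the part of the square function where $s\psi(h_k)\in[1,1+\delta]$. For \eqref{BMO} the triangle inequality suffices.

In the second version $G$ carries a bi-invariant total order. Put $G_+=\{g;\ g\ge e\}$. A set $E\subset G_+$ is lacunary in Rudin's sense if
$$K=\sup_{g\in G_+}\#\{h\in E;\ g\le h\le g^2\}<\infty .$$
The coefficients now lie in $L^1(\M)$, for a semifinite von Neumann algebra $\M$. The choice $\M=B(H)$ gives the trace class.

\begin{theorem}[{\cite[Theorems 0.2 and 3.2]{CHLM21}}]\label{theorem2}
Let $(g_k)$ be distinct elements of a lacunary set $E\subset G_+$, and let $c_k\in L^1(\M)$. Then
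\begin{equation}\label{paley}
\begin{split}
\frac1{2\sqrt K}\|(c_k)\|_{L^1(\M,\ell^2_{cr})}&\le\inf\big\{\|x\|_1;\ \hat x(g_k)=c_k\ \forall k,\ \supp\hat x\subset G_+\big\}\\
&\le\|(c_k)\|_{L^1(\M,\ell^2_{cr})}.
\end{split}
\end{equation}
\end{theorem}

The proof in \cite{CHLM21}, like those of Paley and of Lust-Piquard and Pisier, writes $x$ as a product of two analytic factors. For ordered groups this requires the Riesz factorization theorem for subdiagonal algebras \cite{MW98} and its semifinite extension. For $G=\mathbb Z$ and $\M=B(H)$, Fournier \cite{F14} showed that arbitrary $L^2$ factors will do. He splits each coefficient by means of two nests of projections onto submodules of $L^2$ generated by one factor, and estimates the pieces by H\"older's inequality.

We neither factor $x$ nor split its coefficients. We construct a bounded element to pair with $x$, one frequency at a time, and the construction is a single short induction (Lemma \ref{key}). Its model is Fournier's scalar proof by the Schur algorithm \cite{F79}; see also the account in \cite{FW15}. Composing M\"obius maps, and choosing their parameters from the top frequency down, are ideas from that proof. Fournier pointed out in \cite[Section 1]{F14} that it was not known how far this dual method extends to operator valued functions. The new ingredient here is a pair of operator weights, one on each side, which change by a Schur complement at each step. They produce the row and the column square functions by themselves. A different dual method, by truncation, was used for Khintchine inequalities by Haagerup and Musat \cite{HM07}.

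In the last section, which the proofs do not need, we show that the constant in \eqref{paley} cannot be improved when $K=1$.

\section{Noncommutative $L^1$-spaces}

Let $(\M,\tr)$ be a semifinite von Neumann algebra and let $\N=\M\overline\otimes\mathcal L(G)$, with the trace $\tr\otimes\tau$. We regard $\M$ as a subalgebra of $\N$ and write $b\la_g$ for $b\otimes\la_g$. The conditional expectation onto $\M$ is $\E=id\otimes\tau$, and $\hat x(g)=\E(\la_g^*x)$. We refer to \cite{PX03} for noncommutative $L^p$ spaces.

\subsection{Column and row spaces}

The spaces $L^1(\M,\ell^2_c)$ and $L^1(\M,\ell_r^2)$ have the norms $\tr(\sum_kc_k^*c_k)^{\frac12}$ and $\tr(\sum_kc_kc_k^*)^{\frac12}$. In both, a sequence is the limit of its finite truncations. Their sum, with the usual infimum norm, is $L^1(\M,\ell^2_{cr})$. We recall three standard facts.

The first is duality. For a finite sequence $b=(b_k)$ in $\M$, put
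$$\|b\|_{cr}=\max\Big\{\Big\|\sum_kb_k^*b_k\Big\|^{\frac12},\Big\|\sum_kb_kb_k^*\Big\|^{\frac12}\Big\}.$$
The dual of a sum of two spaces is the intersection of their duals, so
\begin{equation}\label{dual}
\|(c_k)\|_{L^1(\M,\ell^2_{cr})}=\sup_{\|b\|_{cr}\le1}\Big|\sum_k\tr(b_k^*c_k)\Big|.
\end{equation}
This also holds for infinite sequences $(c_k)$, with both sides possibly infinite. (Decompose the truncations, take weak$^*$ cluster points in $\M^*$, and keep their normal parts.)

Next, $id\otimes\E$ is an $L^1$ contraction on matrices over $\N$. Applied to the column $(\la_{h_k}^*y_k)_k$, it gives
\begin{equation}\label{column}
\tr\Big(\sum_k|\hat y_k(h_k)|^2\Big)^{\frac12}\le(\tr\otimes\tau)\Big(\sum_k|y_k|^2\Big)^{\frac12}.
\end{equation}

Finally, for $0\le y\in\N$ we have $(\E y^{\frac12})^2\le\E y$, and hence
\begin{equation}\label{jensen}
(\tr\otimes\tau)\,y^{\frac12}\le\tr(\E y)^{\frac12}.
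\end{equation}

\section{Proof of Theorem \ref{theorem1}}

In this section $\M=B(H)$, and $\psi_k=\psi(h_k)$.

\subsection{The BMO estimate}

Let $x=\sum_kc_k\la_{h_k}$, fix $t>0$, and put $r_k=t\psi_k$. Then
\begin{equation}\label{expand}
T_t|x-T_tx|^2=\sum_k(1-\ee^{-r_k})^2|c_k|^2+\sum_{k\ne j}a_{kj}\,c_k^*c_j\la_{h_k^{-1}h_j},
\end{equation}
where $a_{kj}=(1-\ee^{-r_k})(1-\ee^{-r_j})\ee^{-t\psi(h_k^{-1}h_j)}$. For an infinite series, this expansion is the meaning of the left side. The first sum is the image of the left side under $\E$, and it increases to $\sum_k|c_k|^2$ as $t\to\infty$. This gives the lower bound in \eqref{BMO}.

By \eqref{psi2}, $a_{kj}\le\alpha_k\alpha_j$ for $k\neq j$, where $\alpha_k=r_k\ee^{-\delta r_k/2}$. By \eqref{psi1}, the intervals $(r_k/(1+\delta),r_k)$ are disjoint. The $k$-th one has length at least $\delta r_k/2$, so
$$\sum_k\alpha_k\le\frac2\delta\int_0^\infty\ee^{-\delta r/2}\,dr=\frac4{\delta^2}.$$
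Thus the second sum in \eqref{expand} converges absolutely, with norm at most $16\delta^{-4}\sup_k\|c_k\|^2$. Since $|c_k|^2\le\sum_j|c_j|^2$, the upper bound in \eqref{BMO} follows.\qed

\subsection{The $H^1$ estimate}

Let $\|x\|_{H^1_c(\psi)}<\infty$ and $\hat x(h_k)=c_k$. By \eqref{psi1}, the intervals $I_k=(1/\psi_k,(1+\delta)/\psi_k)$ are disjoint. So the functions $s^{-1}1_{I_k}(s)$ are orthogonal in $L^2(s\,ds)$, and each has squared norm $\log(1+\delta)\le\delta$. Put
$$y_k=-\int_{I_k}\partial_sT_sx\,ds=T_{1/\psi_k}x-T_{(1+\delta)/\psi_k}x .$$
Bessel's inequality gives
$$\sum_k|y_k|^2\le\delta\int_0^\infty|\partial_sT_sx|^2s\,ds .$$
On the other hand $\hat y_k(h_k)=(\ee^{-1}-\ee^{-1-\delta})c_k$, and $\ee^{-1}-\ee^{-1-\delta}\ge\delta/6$. By \eqref{column},
$$\frac\delta6\tr\Big(\sum_k|c_k|^2\Big)^{\frac12}\le\sqrt\delta\,\|x\|_{H^1_c(\psi)},$$
which is the lower bound in \eqref{H1}.

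For the upper bound take $x=\sum_kc_k\la_{h_k}$. If the sum is finite, then $\E\int_0^\infty|\partial_sT_sx|^2s\,ds=\frac14\sum_k|c_k|^2$, and \eqref{jensen} applies. The same estimate shows that the series converges in $H^1_c(\psi)$ whenever $\tr(\sum_k|c_k|^2)^{\frac12}$ is finite.\qed

\begin{remark}
The constant in \eqref{BMO} was chosen for ease of proof. The Schur test of \cite{CHLM21} gives the better order $\delta^{-2}$. To recover it, note that $a_{kj}=a_{jk}\le\alpha_j$ for $k\ne j$, and that $w_k^*w_j+w_j^*w_k\le|c_k|^2+|c_j|^2$ for $w_k=c_k\la_{h_k}$. Then \eqref{expand} is at most $(1+4\delta^{-2})\sum_k|c_k|^2$.
\end{remark}

\section{Proof of Theorem \ref{theorem2}}

Now $G$ has a bi-invariant order, so inequalities in $G$ may be multiplied. Let $\cP_s$ be the norm closed span in $\N$ of the elements $b\la_g$ with $b\in\M$ and $g\le s$. Define $\cP_-$ in the same way with $g<e$. These spaces are $\M$-bimodules, and
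$$\cP_s\cP_t\subset\cP_{st}\quad\text{for all }s,t,\qquad\cP_s\subset\cP_-\subset\cP_t\quad\text{if }s<e\le t .$$

\subsection{M\"obius maps}

The first lemma is classical \cite{Po55}. We include its proof.

\begin{lemma}\label{mobius}
If $u$ and $F$ are Hilbert space operators with $\|u\|<1$ and $\|F\|\le1$, then
$$\Phi_u(F)=u+(1-uu^*)^{\frac12}F(1+u^*F)^{-1}(1-u^*u)^{\frac12}$$
is a contraction.
\end{lemma}

\begin{proof}
Given a vector $\xi$, let $\zeta=(1+u^*F)^{-1}(1-u^*u)^{\frac12}\xi$. Then
$$\begin{pmatrix}u&(1-uu^*)^{\frac12}\\(1-u^*u)^{\frac12}&-u^*\end{pmatrix}\begin{pmatrix}\xi\\F\zeta\end{pmatrix}=\begin{pmatrix}\Phi_u(F)\xi\\\zeta\end{pmatrix}.$$
The matrix is unitary, since $(1-uu^*)^{\frac12}u=u(1-u^*u)^{\frac12}$. Therefore $\|\Phi_u(F)\xi\|^2=\|\xi\|^2+\|F\zeta\|^2-\|\zeta\|^2\le\|\xi\|^2$.
\end{proof}

\begin{lemma}\label{key}
Let $g_1,\dots,g_n\in G_+$ satisfy $g_k^2<g_{k+1}$, and let $b_1,\dots,b_n\in\M$. Suppose that $A,B\in\M$ are invertible and that
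$$AA^*\ge1+\sum_{k\le n}b_kb_k^*,\qquad B^*B\ge1+\sum_{k\le n}b_k^*b_k .$$
Then there is a contraction $F\in\N$ with $AFB-\sum_{k\le n}b_k\la_{g_k}\in\cP_-$.
\end{lemma}

\begin{proof}
We use induction on $n$, taking $F=0$ when $n=0$. For $n\ge1$ put $a=A^{-1}b_nB^{-1}$. Since $AA^*\ge1$ and $B^*B\ge1$,
\begin{align*}
A(1-aa^*)A^*&=AA^*-b_n(B^*B)^{-1}b_n^*\ge1+\sum_{k<n}b_kb_k^*,\\
B^*(1-a^*a)B&=B^*B-b_n^*(AA^*)^{-1}b_n\ge1+\sum_{k<n}b_k^*b_k .
\end{align*}
Hence $\|a\|<1$, and the pair $A_0=A(1-aa^*)^{\frac12}$, $B_0=(1-a^*a)^{\frac12}B$ satisfies the hypothesis for $n-1$. Let $F_0$ be the contraction obtained from this pair. Put $u=a\la_{g_n}$ and $F=\Phi_u(F_0)$, which is a contraction by Lemma \ref{mobius}. As $uu^*=aa^*$ and $u^*u=a^*a$, the Neumann series gives
$$AFB=b_n\la_{g_n}+A_0F_0B_0+\sum_{m\ge1}(-1)^mA_0F_0(u^*F_0)^mB_0 .$$
It remains to see that every term of the series lies in $\cP_-$. If $n=1$, then $F_0=0$. Otherwise put $h=g_{n-1}$. The induction hypothesis gives $A_0F_0B_0\in\cP_h$, so $F_0\in\cP_h$. The $m$-th term thus lies in $\cP_s$ with $s=h(g_n^{-1}h)^m$. Since $h^2<g_n$, we have $g_n^{-1}h<h^{-1}$, and so $s<h^{1-m}\le e$.
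\end{proof}

\subsection{The two inequalities}

Let $x\in L^1(\N)$ with $\supp\hat x\subset G_+$ and $\hat x(g_k)=c_k$. By \eqref{dual} and homogeneity, the first inequality in \eqref{paley} amounts to
\begin{equation}\label{goal}
\Big|\sum_{k\le n}\tr(b_k^*c_k)\Big|\le2K\|x\|_1\qquad\text{whenever }\|(b_k)_{k\le n}\|_{cr}^2\le K .
\end{equation}
Relabel so that $g_1<\dots<g_n$. Then $g_k^2<g_{k+K}$, for otherwise $K+1$ elements of $E$ would lie between $g_k$ and $g_k^2$. So Lemma \ref{key} applies to each residue class $J_1,\dots,J_K$ of indices modulo $K$, with
$$A_i=\Big(1+\sum_{k\in J_i}b_kb_k^*\Big)^{\frac12},\qquad B_i=\Big(1+\sum_{k\in J_i}b_k^*b_k\Big)^{\frac12}.$$
Let $F_i$ be the resulting contractions and $\varphi=\sum_iA_iF_iB_i$. Then
$$\|\varphi\|\le\Big\|\sum_iA_i^2\Big\|^{\frac12}\Big\|\sum_iB_i^2\Big\|^{\frac12}\le2K,\qquad\varphi-\sum_{k\le n}b_k\la_{g_k}\in\cP_- .$$
The functional $z\mapsto(\tr\otimes\tau)(z^*x)$ is norm continuous and takes the value $\tr(b^*\hat x(g))$ at $z=b\la_g$. It therefore vanishes on $\cP_-$. Hence $\sum_{k\le n}\tr(b_k^*c_k)=(\tr\otimes\tau)(\varphi^*x)$, and \eqref{goal} follows.

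For the second inequality take $x=\sum_kc_k\la_{g_k}$. For a finite sum with $c_k\in\M\cap L^1(\M)$, apply \eqref{jensen} to $x^*x$ and to $xx^*$. This bounds $\|x\|_1$ by the column norm of $(c_k)$ and also by its row norm. By density, each bound holds on the whole column or row space, with the series converging in $L^1(\N)$. Now split $(c_k)$ into a column part and a row part.\qed

\begin{remark}
Lemma \ref{key} does not use that the order is total. So, for a sequence with $e\le g_k$ and $g_k^2<g_{k+1}$ in any bi-invariant partial order,
$$\|(\hat x(g_k))\|_{L^1(\M,\ell^2_{cr})}\le2\|x\|_1$$
as soon as $\hat x(g)=0$ for all $g<e$. For abelian groups and scalar coefficients this is in \cite[Section 3]{F14b}.
\end{remark}

\section{The case $K=1$}

For scalar functions on $\mathbb T$ and $j_{k+1}>2j_k$, the best constant in Paley's inequality is $\sqrt2$; see \cite{F79,FW15}. With matrix coefficients, the constant $2$ given by Theorem \ref{theorem2} is exact. The example rests on the familiar fact that the adjacency matrix of a deep $d$-ary tree has norm close to $2\sqrt d$.

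\begin{prop}
Let $(g_k)$ be an infinite increasing sequence in $G_+$ and let $\M=B(\ell^2)$. If $\|(\hat x(g_k))\|_{L^1(\M,\ell^2_{cr})}\le C\|x\|_1$ whenever $\supp\hat x\subset G_+$, then $C\ge2$.
\end{prop}

\begin{proof}
Take the tree with root $o$ and levels $0,\dots,2m-1$, in which every vertex before the last level has $d$ children. Number the edges level by level. Below, $v$ denotes a vertex of even level and $w$ a vertex of odd level.

Label the vertices by elements of $G$, starting from $p_o=e$, so that $p_vp_w=g_k$ when $\{v,w\}$ is the $k$-th edge. By induction, the label of the child on the $k$-th edge lies between $e$ and $g_k$. Indeed the label $p$ of its parent does, and the child's label is $p^{-1}g_k$ or $g_kp^{-1}$.

Give each vertex of level $l$ the weight $\xi=d^{-l/2}$. With matrix units $\epsilon_{vw}$ indexed by the vertices, put
$$x=\Big(\sum_v\xi_v\epsilon_{vo}\la_{p_v}\Big)\Big(\sum_w\xi_w\epsilon_{ow}\la_{p_w}\Big)=\sum_{v,w}\xi_v\xi_w\epsilon_{vw}\la_{p_vp_w}.$$
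Then $\supp\hat x\subset G_+$. Both factors have $L^2$ norm $\sqrt m$, so $\|x\|_1\le m$. Let $b_k=\epsilon_{vw}$ for the $k$-th edge $\{v,w\}$. Every vertex has degree at most $d+1$, so $\|b\|_{cr}\le\sqrt{d+1}$, while
$$\sum_k\tr(b_k^*\hat x(g_k))=\sum_{\text{edges }\{v,w\}}\xi_v\xi_w=(2m-1)\sqrt d .$$
By \eqref{dual}, $(2m-1)\sqrt d\le Cm\sqrt{d+1}$. Let $m$ and $d$ tend to infinity.
\end{proof}

\end{document}
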